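\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\chion}{\chi^k_{on}}

\institute{}
\begin{document}
\title{Tight Bounds for Deterministic Online Conflict-Free Colouring with Respect to Halfplanes and Unit Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online conflict-free colouring, points arrive one by one and are coloured on arrival, so that every non-empty range always contains a point of unique colour. For halfplanes and unit discs, randomised algorithms with $O(\log n)$ colours have long been known, and it has been open whether a deterministic algorithm can manage with polylogarithmically many. We show that it cannot: the optimal deterministic number of colours is $\Theta(\sqrt n)$. For $k$-strong conflict-free colouring the optimum is $\Theta(\sqrt{kn})$, for all $1\le k\le n$. We also determine the cost of a smaller palette. With $q$ colours, where $Ck\log(2n/k)\le q\le\sqrt{kn}/2$ for a constant $C$, a total of $\Theta(k^2n/q^2)$ recolourings is necessary and sufficient. Our algorithms apply to every hypergraph of bounded degeneracy. Our lower bound also shows that the $O(\log n)$ random bits of the known randomised algorithm are optimal. Lastly, for the translates of a convex body with piecewise smooth boundary, the deterministic number of colours is polylogarithmic if the body is a polygon and $\Theta(\sqrt n)$ otherwise.
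\end{abstract}

\section{Introduction}\label{sec:intro}
Consider a colouring of the vertices of a hypergraph $H=(\mathcal V,\mathcal E)$, and call a colour \emph{unique} in a set of vertices if exactly one member of the set has it. The colouring is \emph{$k$-Strong Conflict-Free} ($k$-SCF) if every hyperedge $e$ has at least $\min\{|e|,k\}$ unique colours. For $k=1$ it is called \emph{Conflict-Free} (CF). A \emph{unique-maximum} colouring is a CF colouring by numbers in which the largest colour of each non-empty hyperedge is unique in it. We count all colours. Allowing a free dummy colour, as in \cite{CGRS,DN}, changes the count by at most one.

A family $\F$ of regions, called \emph{ranges}, turns a finite point set $P$ into the hypergraph whose hyperedges are the sets $P\cap F$, $F\in\F$. Even, Lotker, Ron and Smorodinsky \cite{ELRS} defined CF colouring for such hypergraphs as a model of frequency assignment. Suppose the points are base stations of equal power and the colours are frequencies. A client hears the stations in a unit disc around it, and it needs one of them to be free of interference. In the \emph{online} problem the stations are added one at a time, the colouring must be valid after every addition, and the future is unknown. This paper determines how many colours a deterministic algorithm needs for this task.

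\subsection*{Past work in CF colouring}
When all $n$ points are given in advance, $\Theta(\log n)$ colours are necessary in the worst case and sufficient for intervals, halfplanes and discs \cite{ELRS}. Smorodinsky's survey \cite{Sm} covers many other families. The $k$-strong version gives each client $k$ usable stations. It was studied for planar ranges by Abam, de Berg and Poon \cite{ABP} and by Horev, Krakovski and Smorodinsky \cite{HKS}, and for a prescribed set of intervals by Cheilaris et al.\ \cite{CGRS}. In their work on the offline problem for intervals, Dhannya and Narayanaswamy \cite{DN} describe a $k$-SCF colouring in two steps. One first selects $\min\{|e|,k\}$ \emph{representatives} in each hyperedge $e$, and then properly colours the resulting \emph{co-occurrence graph}.

\subsection*{Online CF colouring on the line}
The online problem is due to Chen et al.\ \cite{Chen}. For points on a line and all intervals, they gave a randomised algorithm with $O(\log n)$ colours and a deterministic one with $O(\log^2n)$ colours. They also showed that one particular greedy rule can be driven to $\Omega(\sqrt n)$ colours. For discs of arbitrary radii in the plane, they showed that $n$ colours may be unavoidable. This directed attention to halfplanes and unit discs.

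\subsection*{Online CF colouring in the plane}
Chen, Kaplan and Sharir \cite{CKS} gave randomised algorithms that use $O(\log n)$ colours with high probability for halfplanes, unit discs and nearly equal axis-parallel rectangles. For the rectangles they also gave a deterministic algorithm, with $O(\log^3n)$ colours. Bar-Noy, Cheilaris, Olonetsky and Smorodinsky \cite{BCOS} extended the randomised bound to all hypergraphs of bounded \emph{degeneracy}, using only $O(\log n)$ random bits. These guarantees assume that the input is fixed independently of the random bits.

For halfplanes and unit discs, Bar-Noy et al.\ also obtained $O(\log n)$ colours deterministically by permitting $O(n)$ \emph{recolourings} in total, that is, changes to the colour of an earlier point. De Berg and Markovic \cite{BM} studied recolouring for further planar families and in the presence of deletions.

These works leave open whether halfplanes and unit discs can be handled with polylogarithmically many colours using neither randomness nor recolouring. To our knowledge, no lower bound of higher order than the offline $\Omega(\log n)$ was known.

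\section{Motivation and Our Results}\label{sec:results}
On a line, the place of a new point among the old ones is known before its colour is chosen. Halfplanes let an adversary reverse this order. Sort the old points along some direction, so that every prefix of the sorted list is cut off by a halfplane. Now add a point very far away in a perpendicular direction. A slight turn of the sorting direction leaves the order of the old points intact, but it carries the new point through every position of the list. So the adversary can see the colour first and choose the position afterwards.

For example, suppose that the algorithm answers $1,2,1,3,1$, which is a valid colouring of five collinear points arriving from left to right. The adversary sends each first occurrence of a colour to the back of the list and each repetition to the front. The list then begins with $1,1$, and some halfplane has no unique colour.

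\subsection*{Main Result}
Let $\chion(\F,n)$ be the least number of colours with which a deterministic online algorithm can maintain a $k$-SCF colouring of every sequence of $n$ points with respect to $\F$, without recolouring. A \emph{convex body} is a compact convex set in the plane with non-empty interior.

\begin{definition}[Curved family]
A family of ranges is \emph{curved} if it consists of all halfplanes, or of all translates of a convex body whose boundary contains a $C^1$ arc that is not a straight segment.
\end{definition}

Unit discs form a curved family. Our main result answers the question above in the negative and gives the exact order of growth.
\begin{itemize}
\item[$\blacksquare$] For every curved family $\F$ and all $1\le k\le n$, we have $\chion(\F,n)=\Theta(\sqrt{kn})$. With $q$ colours, where $Ck\log(2n/k)\le q\le\sqrt{kn}/2$, the optimal worst-case number of recolourings is $\Theta(k^2n/q^2)$. (Theorem \ref{thm:main})
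\end{itemize}
Here $C$ and the implied constants depend only on $\F$. For $k=1$ and $q=\lceil C\log 2n\rceil$, this improves the $O(n)$ recolourings of \cite{BCOS} to the optimal $\Theta(n/\log^2n)$. Exchanging points with centres gives the same results for colouring unit discs with respect to points.

The adversary behind the lower bound has two more consequences. The known randomised algorithms rest on unique-maximum colourings, and this approach has no deterministic counterpart. Their use of randomness also cannot be reduced below logarithmically many bits.
\begin{itemize}
\item[$\blacksquare$] For a curved family, deterministic online unique-maximum colouring needs $n$ colours. (Theorem \ref{thm:lower})
\item[$\blacksquare$] For a curved family, online CF colouring with polylogarithmically many colours needs $\log n-O(\log\log n)$ random bits, even if the input is fixed in advance. (Theorem \ref{thm:bits})
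\end{itemize}

The upper bounds use no geometry beyond the following notion from \cite{BCOS}.

\begin{definition}[Degeneracy]\label{def:deg}
Let $v_1,\dots,v_t$ be a sequence of distinct vertices of a hypergraph. A pair $(v_i,v_j)$ with $i<j$ is a \emph{link} of the sequence if some hyperedge meets $\{v_1,\dots,v_j\}$ in exactly $\{v_i,v_j\}$. For a positive integer $d$, the hypergraph is \emph{$d$-degenerate} if, for every $t$, every such sequence has at most $dt$ links.
\end{definition}

\begin{itemize}
\item[$\blacksquare$] For fixed $d$, the upper bounds $O(\sqrt{kn})$ on colours and $O(k^2n/q^2)$ on recolourings hold for every $d$-degenerate hypergraph. (Theorem \ref{thm:upper})
\end{itemize}
In the language of \cite{DN}, the algorithm postpones the choice of representatives. It keeps all colours in a hyperedge distinct until the hyperedge contains $k$ vertices from a small set of \emph{guards}. From then on, it protects only the colours of the guards. A vertex may become a guard long after it arrives, when the adversary has already committed to its position.

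Finally, we show that curvature is what causes the polynomial bound.
\begin{itemize}
\item[$\blacksquare$] For the translates of a convex body with piecewise $C^1$ boundary, $\chi^1_{on}$ is polylogarithmic in $n$ if the body is a polygon, and is $\Theta(\sqrt n)$ otherwise. (Theorem \ref{thm:dichotomy})
\end{itemize}

\subsection{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$, and $x_+=\max\{x,0\}$. The hypergraph \emph{induced} on a vertex set $U$ has the hyperedges $e\cap U$, $e\in\mathcal E$. At each step, an online algorithm sees the hypergraph induced on the vertices that have arrived. It colours the new vertex and performs any recolourings, after which the colouring must be valid for that induced hypergraph.

The algorithm is told $n$ in advance. This only strengthens the lower bounds, and Remark \ref{rem:doubling} removes the assumption from the algorithm without recolouring. As in the works cited above, coordinates are arbitrary real numbers. Our adversary makes use of this precision.

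We need three facts. The first two are immediate from the definitions.
\begin{enumerate}
\item[P1] Induced subhypergraphs and vertex-disjoint unions of $d$-degenerate hypergraphs are $d$-degenerate. The union of a $d$-degenerate and a $d'$-degenerate hypergraph on the same vertices is $(d+d')$-degenerate.
\item[P2] Suppose the vertices are partitioned, and the hypergraphs induced on the parts are $k$-SCF coloured with disjoint palettes. Then the whole colouring is $k$-SCF, because $\sum_i\min\{a_i,k\}\ge\min\{\sum_ia_i,k\}$ for non-negative $a_i$.
\item[P3] There is a deterministic online algorithm that CF colours $n$ points with respect to axis-parallel unit squares using $O(\log^3n)$ colours and no recolouring. This is a special case of the theorem of \cite{CKS} on nearly equal rectangles. It is used only in Section \ref{sec:polygons}.
\end{enumerate}

\section{Lower Bounds for Online \texorpdfstring{$k$}{k}-SCF Colouring}\label{sec:lower}
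Section \ref{sec:list} makes the adversary of Section \ref{sec:results} precise. Section \ref{sec:count} derives all the lower bounds from it by counting.

\subsection{For curved families, the position of a point can be chosen after its colour}\label{sec:list}

\begin{lemma}\label{lem:list}
Let $\F$ be a curved family and let $n\ge1$. An adversary can present $n$ points one at a time, while keeping the presented points in a list, so that the following hold.
\begin{enumerate}
\item After presenting a point, the adversary may insert it at any position of the list.
\item After the insertion, every non-empty prefix of the list is a hyperedge on the current point set.
\item The location of each point depends only on the positions chosen for the earlier points.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with halfplanes. For a point $p=(x,y)$, let $f_p(s)=sx+y$. Every affine function of $s$ arises from exactly one point. Starting from any non-empty open interval $J_0$, the adversary maintains a non-empty open interval $J\subseteq J_0$ such that, for each $s\in J$, the values $f_p(s)$ strictly decrease along the list. Each prefix is then cut off by a halfplane $sx+y\ge c$ whose boundary contains no presented point.

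Choose $s_1<s_2$ in $J$. Present a point $u$ such that $f_u(s_1)<f_p(s_1)$ and $f_u(s_2)>f_p(s_2)$ for all earlier points $p$. In the decreasing order of values, $u$ comes last at $s_1$ and first at $s_2$. If $p,p'$ are consecutive in the list, the intermediate value theorem gives $s\in(s_1,s_2)$ with $f_u(s)=(f_p(s)+f_{p'}(s))/2$. At this $s$, the point $u$ comes strictly between $p$ and $p'$. Thus every position is attained, without ties, at some $s\in J$. Once a position is chosen, replace $J$ by a sufficiently small neighbourhood of the corresponding $s$. This proves the lemma for halfplanes.

Now let $\F$ consist of the translates of $K$. At each inner point of the curved arc, $K$ has a unique supporting line, and the normals of these lines cover an open interval of directions. After a rotation, there is therefore an open interval $J_0$ such that, for every $s\in J_0$, some boundary point $z_s$ has a unique supporting line, with inward normal $\nu_s=(s,1)$. If $\langle w,\nu_s\rangle<0$, then $z_s+\varepsilon w\notin K$ for all $\varepsilon>0$. If $\langle w,\nu_s\rangle>0$, then $z_s+\varepsilon w\in K$ for all small $\varepsilon>0$. Indeed, otherwise the ray from $z_s$ in direction $w$ could be separated from the interior of $K$ by a second supporting line.

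Run the halfplane strategy with this $J_0$. Suppose a prefix is cut off by $sx+y\ge c$, and let $o$ be a point on the bounding line. For all small $\varepsilon>0$, a presented point $p$ belongs to the prefix if and only if $z_s+\varepsilon(p-o)\in K$, that is, if and only if $\varepsilon p\in K-z_s+\varepsilon o$. There are only finitely many sequences of positions, and each gives finitely many prefixes. So a single $\varepsilon$ serves all of them and can be fixed at the start. The adversary presents $\varepsilon p$ in place of $p$.
\qed
\end{proof}

\subsection{Counting colours by multiplicity}\label{sec:count}
A \emph{phase} of length $\ell$ consists of $\ell$ consecutive steps of the adversary of Lemma \ref{lem:list}, played as follows. The \emph{initial colour} of a point is its colour at the end of the step in which it arrives. A point has \emph{rank} $i$ if it is the $i$-th point of the phase with its initial colour. The adversary keeps the points of the phase ahead of all older points, sorted by non-increasing rank.

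At the end of the phase, let $Z_i$ be the set of its points of rank at least $i$. Let $N_i$ be the number of initial colours that occur at least $i$ times in the phase. Every non-empty $Z_i$ is a prefix of the list, and hence a hyperedge. An initial colour that occurs $j$ times in the phase occurs $(j-i+1)_+$ times in $Z_i$. Therefore
\begin{equation}\label{eq:rank}
|Z_i|=\sum_{j\ge i}N_j,\qquad\text{and exactly $N_i-N_{i+1}$ initial colours are unique in $Z_i$.}
\end{equation}
Also, since $x\mapsto(q-x)_+$ is convex, for all $q,h>0$ we have
\begin{equation}\label{eq:sum}
\sum_{i\ge0}(q-ih)_+\;\le\;\frac1h\int_{-h/2}^{\infty}(q-x)_+\,dx\;=\;\frac{(q+h/2)^2}{2h}.
\end{equation}

\begin{lemma}\label{lem:phase}
Suppose that an algorithm maintains a $k$-SCF colouring with $q$ colours during a phase of length $\ell$.
\begin{enumerate}
\item[(a)] If it performs no recolouring, then $q\ge\sqrt{2k\ell}-k/2$.
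\item[(b)] If $q\ge k$ and $\ell\ge3q^2/k$, then it performs more than $k/4$ recolourings.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $N_{i+1}>0$, then some colour is repeated in $Z_i$, so $Z_i$ has fewer than $|Z_i|$ unique colours. The $k$-SCF condition then requires it to have at least $k$. By (\ref{eq:rank}), we get $N_{i+1}\le(N_i-k)_+$ for every $i\ge1$. As $N_1\le q$, it follows that $N_{i+1}\le(q-ik)_+$ for every $i\ge0$. Now (\ref{eq:sum}) gives
\[
\ell=\sum_{i\ge1}N_i\le\frac{(q+k/2)^2}{2k}.
\]

(b) Assume there are at most $k/4$ recolourings. Changing the colour of one point raises the number of unique colours in a set by at most two. So whenever $|Z_i|\ge k$, at least $k/2$ initial colours are unique in $Z_i$, and $N_{i+1}\le N_i-k/2$. Let $s$ be the largest index with $|Z_s|\ge k$. By (\ref{eq:sum}) with $h=k/2$,
\[
\ell=\sum_{i=1}^sN_i+|Z_{s+1}|<\frac{(q+k/4)^2}{k}+k\le\Big(\frac{25}{16}+1\Big)\frac{q^2}{k}<\frac{3q^2}{k}.
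\]
This contradicts the assumption on $\ell$.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\F$ be a curved family and let $1\le k\le n$. The following hold for deterministic online algorithms on $n$ points.
\begin{enumerate}
\item[(a)] $\chion(\F,n)\ge\sqrt{2kn}-k/2$.
\item[(b)] If $k\le q\le\sqrt{kn}/2$, then maintaining a $k$-SCF colouring with $q$ colours takes at least $k^2n/(32q^2)$ recolourings in the worst case.
\item[(c)] Maintaining a unique-maximum colouring without recolouring takes $n$ colours in the worst case.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), play one phase of length $n$ and apply Lemma \ref{lem:phase}(a).

For (b), play consecutive phases of length $\lceil3q^2/k\rceil\le4q^2/k$. Since $kn\ge4q^2$, there is room for at least $\lfloor kn/(4q^2)\rfloor\ge kn/(8q^2)$ of them. By Lemma \ref{lem:phase}(b), each forces more than $k/4$ recolourings.

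For (c), keep the list sorted by non-decreasing colour. If a colour is used twice, then the prefix that ends at its last occurrence has no unique maximum.
\qed
\end{proof}

The same proof applies to a randomised algorithm whose adversary sees the colours. When the input must be fixed in advance, we can instead attack the random strings one after another.

\begin{theorem}\label{thm:bits}
Let $\F$ be a curved family and let $b\ge0$ be an integer. For every randomised online algorithm without recolouring, there is a fixed sequence of $n$ points with the following property. Every execution on this sequence that maintains a $k$-SCF colouring and reads at most $b$ random bits uses at least $\sqrt{2k\lfloor n/2^b\rfloor}-k/2$ colours.
\end{theorem}
\begin{proof}
Build the sequence in $2^b$ phases of length $\lfloor n/2^b\rfloor$, one for each string $\sigma\in\{0,1\}^b$, and add any remaining points arbitrarily. To build the phase of $\sigma$, simulate the algorithm with the bits $\sigma$ on the sequence constructed so far, and play the phase against this simulation. If the simulation fails or asks for a further bit, complete the phase with arbitrary positions.

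An execution on the final sequence that reads at most $b$ bits coincides with the simulation for some $\sigma$. Apply Lemma \ref{lem:phase}(a) to the phase of that $\sigma$.
\qed
\end{proof}

For $k=1$, using at most $q$ colours therefore requires $b\ge\log n-2\log q-O(1)$. In particular, the $O(\log n)$ random bits of \cite{BCOS} are optimal up to a constant factor, even if $n^{1/2-\varepsilon}$ colours are allowed for a fixed $\varepsilon>0$.

\section{Optimal Online \texorpdfstring{$k$}{k}-SCF Colouring in Degenerate Hypergraphs}\label{sec:upper}
In Sections \ref{sec:guards} and \ref{sec:stage}, $H$ is a $d$-degenerate hypergraph, $m$ is an integer with $m\ge\max\{k,10d\}$, and
\[
D=16dm,\qquad\gamma=1025d^2.
\]
Section \ref{sec:guards} gives a procedure that selects few guards. Section \ref{sec:stage} builds the colouring from two copies of this procedure. Section \ref{sec:geom} applies the result to geometric ranges.

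\subsection{Selecting the guards}\label{sec:guards}
Procedure \texttt{Guard} (Algorithm \ref{alg:guard}) receives distinct vertices of $H$, one at a time and in any order. It maintains a growing set of \emph{guards} among them. The other received vertices are its \emph{non-guards}. We use the following terms.
\begin{itemize}
\item A hyperedge is \emph{open} if it contains fewer than $k$ guards.
\item For a vertex $u$ not yet received, $N(u)$ is the set of non-guards that lie together with $u$ in some open hyperedge.
\item A set $T$ \emph{blocks} a pair of vertices outside $T$ if every hyperedge containing the pair meets $T$.
\end{itemize}
Every test in the procedure depends only on the hypergraph induced on $u$ and the vertices received before it. Hence the procedure can be run online.

\begin{algorithm}[ht]
\caption{\texttt{Guard}$(m)$, on receiving a vertex $u$}\label{alg:guard}
\begin{algorithmic}[1]
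\IF{$|N(u)|>D$}
\STATE \emph{reject} $u$, which makes it a guard
\ELSE
\STATE \emph{admit} $u$, which makes it a non-guard
\WHILE{some open hyperedge contains at least $m$ non-guards}
\STATE $S\leftarrow$ a set of $m$ non-guards of that hyperedge
\STATE $T\leftarrow$ a subset of $S$ of size $4d$ that blocks the most pairs of $S\setminus T$
\STATE \emph{promote} the vertices of $T$, which makes them guards
\ENDWHILE
\ENDIF
\end{algorithmic}
\end{algorithm}

Between calls, every open hyperedge contains fewer than $k$ guards and fewer than $m$ non-guards. The set $T$ plays the part of a constant-size $\varepsilon$-net \cite{HW}. The next two proofs use the random sampling method of Clarkson and Shor \cite{CS}, but only in the analysis.

\begin{lemma}\label{lem:block}
In every iteration of the loop, $T$ blocks at least $m^2/16$ pairs of $S\setminus T$.
\end{lemma}
\begin{proof}
Choose a uniformly random set $U\subseteq S$ of size $4d+2$ and a uniformly random pair in $U$. Let $T'$ be the rest of $U$. If $T'$ does not block the pair, then some hyperedge meets $U$ in exactly this pair, so the pair is a link in every ordering of $U$. By degeneracy, at most $d(4d+2)$ pairs of $U$ have this property. Hence the probability that $T'$ does not block the pair is at most
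\[
d(4d+2)\Big/\binom{4d+2}{2}=\frac{2d}{4d+1}<\frac12.
\]
Given $T'$, the pair is uniform among the pairs of $S\setminus T'$. So some $T'$ blocks at least $\frac12\binom{m-4d}{2}$ pairs. Since $m\ge10d$, we have $m-4d-1\ge m/2$, and this number is at least $m^2/16$.
\qed
\end{proof}

The following bound does not depend on how many vertices were received, only on how many were admitted. This will matter in Section \ref{sec:stage}.

\begin{lemma}\label{lem:guards}
If \texttt{Guard}$(m)$ has admitted $a$ vertices, then it has at most $\gamma ka/m$ guards.
\end{lemma}
\begin{proof}
\emph{Promoted vertices.} Define the \emph{deficit} of a pair of non-guards as the maximum of $(k-g(e))_+$ over the hyperedges $e$ containing the pair, where $g(e)$ is the number of guards in $e$. If there is no such hyperedge, the deficit is $0$. Let $\Psi\ge0$ be the sum of the deficits of all pairs of non-guards.

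Initially $\Psi=0$, and creating a guard never increases $\Psi$. When $u$ is admitted, the new pairs of positive deficit are the pairs $\{u,v\}$ with $v\in N(u)$. So an admission raises $\Psi$ by at most $kD$.

Consider an iteration of the loop and a pair of $S\setminus T$ blocked by $T$. Its deficit is positive, because $S$ lies in an open hyperedge. Every hyperedge containing the pair gains a guard, so the deficit drops by at least one. By Lemma \ref{lem:block}, the iteration lowers $\Psi$ by at least $m^2/16$. Thus there are at most $16kDa/m^2$ iterations, and the number of promoted vertices is at most
\[
4d\cdot\frac{16kDa}{m^2}=\frac{1024d^2ka}{m}.
\]

\emph{Rejected vertices.} Let $\rho$ be their number. Sample each rejected vertex with probability $1/(4k)$ and each admitted vertex with probability $1/(4m)$, all independently. A promoted vertex counts as admitted here. Order the sample by the time of receipt.

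Fix a rejected vertex $u$, and a vertex $v$ that was in $N(u)$ when $u$ was received. Let $e$ be a hyperedge that contains $u$ and $v$ and was open just before that moment. The vertices of $e$ received before $u$ then consisted of fewer than $k$ guards and fewer than $m$ non-guards. Each of these guards is sampled with probability at most $1/(4k)$, since $m\ge k$. Each of these non-guards is sampled with probability $1/(4m)$. So with probability at least $1/2$, none of these vertices other than $v$ is sampled. This event is independent of whether $u$ and $v$ are sampled. Hence $(v,u)$ is a link of the sample with probability at least
\[
\frac1{4k}\cdot\frac1{4m}\cdot\frac12=\frac1{32km}.
\]
There are at least $\rho D$ such pairs $(v,u)$. By degeneracy, the expected number of links is at most $d$ times the expected size of the sample. Therefore
\[
\frac{d\rho}{2k}=\frac{\rho D}{32km}\le d\Big(\frac{\rho}{4k}+\frac{a}{4m}\Big),
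\]
which gives $\rho\le ka/m$. The two bounds add up to at most $\gamma ka/m$.
\qed
\end{proof}

\subsection{A colouring from two sets of guards}\label{sec:stage}
Procedure \texttt{Stage} (Algorithm \ref{alg:stage}) runs two copies $A$ and $B$ of \texttt{Guard}$(m)$. We write $N_A(u)$ and $N_B(u)$ for their sets $N(u)$, and $G$ and $W$ for their sets of guards. The vertices of $G$ serve as representatives. Copy $B$ ensures that a new vertex has to avoid the colours of only $D$ of them.

The vertices of $W$ are called \emph{deferred}. A vertex gives up its colour when it is deferred, and a later stage will colour it. The procedure uses two disjoint palettes, the \emph{first} of size $2D+1$ and the \emph{second} of size $D+1$.

\begin{algorithm}[ht]
\caption{\texttt{Stage}$(m)$, on receiving a vertex $u$}\label{alg:stage}
\begin{algorithmic}[1]
\IF{$|N_B(u)|>D$}
\STATE pass $u$ to $B$, which rejects it, so that $u\in W$
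\ELSE
\IF{$|N_A(u)|\le D$}
\STATE give $u$ a colour of the first palette that does not occur on $N_A(u)\cup N_B(u)$
\ELSE
\STATE give $u$ a colour of the second palette that does not occur on $N_B(u)$
\ENDIF
\STATE pass $u$ to $A$
\STATE pass each vertex that has just entered $G$ to $B$, one at a time
\ENDIF
\end{algorithmic}
\end{algorithm}

The palettes are large enough for both choices of colour, and together they have $3D+2\le50dm$ colours. Two properties hold between calls. The non-guards of $B$ are exactly the vertices of $G\setminus W$. Every non-guard of $A$ has a colour of the first palette, because $A$ rejects each vertex that gets a colour of the second.

\begin{lemma}\label{lem:deferred}
If \texttt{Stage}$(m)$ receives at most $n$ vertices, then $|W|\le(\gamma k/m)^2n$. If moreover $m^2>\gamma kn$, then $W=\emptyset$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:guards} applied to $A$ gives $|G|\le\gamma kn/m$. Every vertex admitted by $B$ belongs to $G$, so the same lemma applied to $B$ gives $|W|\le\gamma k|G|/m$. If $m^2>\gamma kn$, then $|G|<m$. In this case $B$ always has fewer than $m\le D$ non-guards, so it neither rejects nor promotes any vertex.
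\qed
\end{proof}

\begin{lemma}\label{lem:correct}
Consider the state after any call of \texttt{Stage}$(m)$. Let $e$ be a hyperedge of the hypergraph induced on the received vertices, and suppose that $|e\cap W|<k$. Then at least $\min\{|e|,k\}-|e\cap W|$ colours are unique in $e\setminus W$.
\end{lemma}
\begin{proof}
The set $W$ only grows. So $e$ has been open for $B$ at all times so far, and each vertex of $e\setminus W$ has kept the colour it got on arrival. Let $v,u\in e\setminus W$, with $v$ received before $u$. We claim that their colours differ if, just before $u$ was received, at least one of the following held:
\begin{enumerate}
\item[(i)] $v$ belonged to $G$;
\item[(ii)] $e$ was open for $A$.
\end{enumerate}
If (i) held, then $v$ was a non-guard of $B$. Hence $v\in N_B(u)$, and $u$ avoided the colour of $v$. If (ii) held and (i) did not, then $v$ was a non-guard of $A$. Hence $v\in N_A(u)$, and $v$ has a colour of the first palette. Then $u$ either avoided this colour or took a colour of the second palette. This proves the claim.

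If $e$ is still open for $A$, then (ii) applies to every pair, so all colours in $e\setminus W$ are distinct and we are done.

Otherwise, consider the call during which $e$ ceased to be open for $A$. Let $X$ be a set of $k$ vertices that lay in $e\cap G$ at the end of that call, and let $v\in X\setminus W$. By (ii), the vertices of $e\setminus W$ received up to and including that call have distinct colours. By (i), no vertex of $e\setminus W$ received afterwards has the colour of $v$. So the colour of $v$ is unique in $e\setminus W$. There are at least $k-|e\cap W|$ such vertices $v$.
\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let $1\le k\le n$. A $k$-SCF colouring of a $d$-degenerate hypergraph with at most $n$ vertices can be maintained online and deterministically
\begin{enumerate}
\item[(a)] with $O(d^2\sqrt{kn})$ colours and no recolouring;
\item[(b)] with $q$ colours and $O(d^6k^2n/q^2)$ recolourings, for every integer $q\ge200d\gamma k\log(2n/k)$.
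\end{enumerate}
\end{theorem}
\begin{proof}
(a) Run \texttt{Stage}$(m)$ with $m=\lfloor\sqrt{\gamma kn}\rfloor+1$, which is at least $\max\{k,10d\}$. By Lemma \ref{lem:deferred}, no vertex is deferred. By Lemma \ref{lem:correct}, the colouring is always $k$-SCF. It uses at most $50dm=O(d^2\sqrt{kn})$ colours.

(b) Run a sequence of stages with pairwise disjoint palettes. Stage $1$ has the parameter $m_1=\lfloor q/(100d)\rfloor\ge2\gamma k$ and receives the input. Every later stage has the parameter $2\gamma k$. As soon as stage $i$ defers a vertex, that vertex is handed to stage $i+1$. Let $W_i$ be the set deferred by stage $i$. Lemma \ref{lem:deferred} gives
\[
|W_1|\le(\gamma k/m_1)^2n\le n/4,\qquad|W_{i+1}|\le|W_i|/4.
\]
It also shows that a stage which receives at most $k$ vertices defers none. Hence at most $\log(2n/k)$ stages are needed after the first. The number of colours is at most
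\[
50dm_1+100d\gamma k\log(2n/k)\le q/2+q/2=q.
\]
A vertex changes colour only when it is deferred. So the number of recolourings is at most
\[
\sum_i|W_i|\le\frac43\Big(\frac{\gamma k}{m_1}\Big)^2n=O\Big(\frac{d^6k^2n}{q^2}\Big).
\]

It remains to check that the colouring is $k$-SCF after each step. We prove this for the vertices received by stage $i$, by downward induction on $i$. The set $W_i$ is empty for the last stage, and for the other stages it is $k$-SCF coloured by the induction hypothesis. Its colours are not used by stage $i$. Let $e$ be a hyperedge induced on the vertices received by stage $i$. If $|e\cap W_i|\ge k$, then $e\cap W_i$ supplies $k$ unique colours. Otherwise $e\cap W_i$ supplies $|e\cap W_i|$ unique colours, and Lemma \ref{lem:correct} supplies the remaining $\min\{|e|,k\}-|e\cap W_i|$.
\qed
\end{proof}

\begin{remark}\label{rem:doubling}
Part (a) does not require $n$ to be known. Divide the input into consecutive groups of sizes $k,2k,4k,\dots$, and colour each group with its own palette. By P2 the colouring is $k$-SCF, and the palette sizes sum to $O(d^2\sqrt{kn})$. For fixed $d$, both algorithms run in time polynomial in the size of the hypergraph, since $T$ can be found by exhaustive search.
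\end{remark}

\subsection{From degenerate hypergraphs to geometric ranges}\label{sec:geom}
For halfplanes and unit discs, reductions like the one in this section appear in \cite{BCOS,CKS}. We give a proof that covers all convex bodies.

Let each vertex $v$ have a real coordinate $x(v)$. Following Keszegh and P\'alv\"olgyi \cite{KP}, call a hypergraph \emph{ABA-free} if there are no hyperedges $e,e'$ and vertices $a,c\in e\setminus e'$ and $b\in e'\setminus e$ with $x(a)\le x(b)\le x(c)$.

\begin{lemma}\label{lem:aba}
Every ABA-free hypergraph is $3$-degenerate.
\end{lemma}
\begin{proof}
Fix a sequence of $t$ vertices. For a vertex $u$, consider the earlier vertices $v$ such that $(v,u)$ is a link. If there are any, choose among them a vertex $a$ of least coordinate and a vertex $c$ of greatest coordinate. The links $(a,u)$ and $(c,u)$ number at most $2t$ over all $u$.

Let $(b,u)$ be any other link. Then $x(a)\le x(b)\le x(u)$ or $x(u)\le x(b)\le x(c)$, and by symmetry we assume the former. The hyperedge witnessing $(a,u)$ contains $a$ and $u$ but not $b$. A hyperedge witnessing a link $(b,u')$, with $u'$ later than $u$, would contain $b$ but neither $a$ nor $u$. ABA-freeness forbids this. So $(b,u)$ is the last link with first entry $b$, and there are at most $t$ links of this kind.
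\qed
\end{proof}

\begin{lemma}\label{lem:geom}
Let $\F$ be the family of halfplanes, or the family of translates of a convex body. There are an integer $d$ and a partition of the plane into finitely many parts such that every finite subset of a part defines a $d$-degenerate hypergraph with respect to $\F$.
\end{lemma}
\begin{proof}
Suppose that ranges are given by inequalities $y\ge f(x)$, where the functions $f$ are defined on a common interval and the difference of any two is monotone. These ranges define an ABA-free hypergraph. Indeed, a forbidden triple would make such a difference negative at $x(a)$ and $x(c)$ and positive at $x(b)$.

In particular, upper halfplanes define an ABA-free hypergraph, and by symmetry so do lower halfplanes. On a finite set, a halfplane with vertical boundary can be replaced by one of these two kinds. By Lemma \ref{lem:aba} and P1, the lemma holds for halfplanes with one part and $d=6$.

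Now let $\F$ consist of the translates of $K$. We may assume that $K$ contains the disc of radius $r>0$ about the origin and lies in the disc of radius $R$ about the origin. Tile the plane by a grid of half-open squares of diameter at most $r/2$. Fix a finite set $\Omega$ of unit vectors such that every unit vector is within distance $r/(2R)$ of a member of $\Omega$.

Let a translate $K+t$ meet a tile $Q$ in a point $z$, and put $\lambda=|t-z|\le R$. Choose $w\in\Omega$ with $|z+\lambda w-t|\le r/2$, and call $w$ the \emph{type} of the translate in $Q$. For every $p\in Q$ we have $|p+\lambda w-t|\le r$, and so $p+\lambda w\in K+t$. Take coordinates in which $w$ points upwards, and let $f$ be the convex function whose graph is the lower boundary of $K$. Every $p\in Q$ lies at or vertically below a point of $K+t$. Hence, for $p\in Q$,
\[
p\in K+t\iff y(p)\ge f\big(x(p)-x(t)\big)+y(t),
\]
and the right-hand side is defined throughout $Q$. The difference of two translates of a convex function is monotone. So the translates of one type define an ABA-free hypergraph on any finite subset of $Q$. By Lemma \ref{lem:aba} and P1, all translates together define a $3|\Omega|$-degenerate hypergraph on it.

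Finally, group the tiles by their row and column numbers modulo $L$, where $L$ is so large that no translate meets two tiles of one group. The groups are the parts. Within a part, the hypergraph is a vertex-disjoint union over the tiles, so it is $3|\Omega|$-degenerate by P1.
\qed
\end{proof}

We can now combine the lower and upper bounds.

\begin{theorem}\label{thm:main}
Let $\F$ be a curved family, such as the halfplanes or the unit discs. There is a constant $C$ such that the following hold for all $1\le k\le n$, with all constants depending only on $\F$.
\begin{enumerate}
\item[(a)] $\chion(\F,n)=\Theta(\sqrt{kn})$.
\item[(b)] Let $q$ be an integer with $Ck\log(2n/k)\le q\le\sqrt{kn}/2$. The least worst-case number of recolourings of a deterministic online algorithm that maintains a $k$-SCF colouring of $n$ points with $q$ colours is $\Theta(k^2n/q^2)$.
\end{enumerate}
\end{theorem}
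\begin{proof}
The lower bounds follow from Theorem \ref{thm:lower}, since $\sqrt{2kn}-k/2\ge(\sqrt2-\frac12)\sqrt{kn}$. For the upper bounds, let $s$ be the number of parts in Lemma \ref{lem:geom}. Run the algorithm of Theorem \ref{thm:upper} separately in each part, with disjoint palettes. In (b), give each part $\lfloor q/s\rfloor$ colours, which is permitted when $C$ is large enough. By P2, the combined colouring is $k$-SCF.
\qed
\end{proof}

The lower limit on $q$ in (b) is the natural one, because $\Omega(k\log(2n/k))$ colours are needed even offline. To see this, take $n$ points on a short arc of a parabola, rotated and scaled as in the proof of Lemma \ref{lem:list}, so that every run of consecutive points is a hyperedge. A run of $k$ points needs $k$ colours. A run of $2j\ge k$ points has $k$ unique colours, and one of its halves misses at least $k/2$ of them. So each doubling of the length costs at least $k/2$ further colours.

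\section{Translates of Polygons and the Role of Curvature}\label{sec:polygons}
Lemma \ref{lem:geom} and the randomised algorithm of \cite{BCOS} give $O(\log n)$ colours for the translates of any fixed convex body. For deterministic algorithms, the shape of the body matters. Polygons can be reduced to the squares treated in \cite{CKS}.

\begin{lemma}\label{lem:polygon}
Let $\F$ be the family of translates of a fixed convex polygon $K$ with $s$ corners. Then $\chi^1_{on}(\F,n)=O(\log^{3s}n)$.
\end{lemma}
\begin{proof}
For each corner $i$, let $K_i\supseteq K$ be the wedge bounded by the lines of the two sides at that corner. An affine map turns the translates of $K_i$ into the quadrants $\{x\ge a,\ y\ge b\}$. Now apply an increasing bijection $\mathbb R\to(0,1)$ to both coordinates. Each quadrant becomes the intersection of $(0,1)^2$ with an axis-parallel unit square. So P3 gives a deterministic online CF colouring with respect to the translates of $K_i$, with $O(\log^3n)$ colours.

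For any point of $K$, the side lines through it all pass through a common corner. By compactness, there is $\delta>0$ such that the same holds for the side lines within distance $\delta$ of any point of $K$. Tile the plane by squares of diameter less than $\delta$. If $K+t$ meets a tile $Q$, then $(K+t)\cap Q=(K_i+t)\cap Q$ for some $i$. As in Lemma \ref{lem:geom}, divide the tiles into finitely many groups so that no translate meets two tiles of one group.

In each tile, run the $s$ wedge algorithms on the points of that tile. Colour a point by the tuple formed by the group of its tile and its $s$ wedge colours. This uses $O(\log^{3s}n)$ colours. Suppose $K+t$ contains an input point of the tile $Q$, and choose $i$ as above. Some input point of $(K+t)\cap Q$ has an $i$-th wedge colour that is unique in $(K+t)\cap Q$. The points of $K+t$ outside $Q$ belong to other groups. So the tuple of this point is unique in $K+t$.
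\qed
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $K$ be a convex body whose boundary is a union of finitely many $C^1$ arcs, and let $\F$ be the family of its translates. If $K$ is a polygon, then $\chi^1_{on}(\F,n)=(\log n)^{O(1)}$. Otherwise $\chi^1_{on}(\F,n)=\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
If every arc is straight, then $K$ is a polygon and Lemma \ref{lem:polygon} applies. If some arc is not straight, then $\F$ is curved and Theorem \ref{thm:main} applies with $k=1$.
\qed
\end{proof}

\end{document}
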